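\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\haken}{\mathbin{\lrcorner}}

\begin{document}

\title[Quasi-Sasakian manifolds and parallel spinors]
{Quasi-Sasakian Manifolds, Hermitian Matrices, and Parallel Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-Sasakian structures, skew-symmetric torsion, parallel spinors}

\begin{abstract}
We give a short proof of the Friedrich--Ivanov classification of
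$5$-dimensional quasi-Sasakian manifolds carrying a spinor field $\psi$ with
$F\cdot\psi=0$ that is parallel for the connection with skew-symmetric torsion.
We write the structure equations in terms of one Hermitian $2\times2$ matrix
and show, by differentiating them once, that this matrix is constant. The
hypothesis of local homogeneity is therefore superfluous. We obtain all the
model spaces from a single formula in coordinates.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Supersymmetry in type II string theory asks for a spinor field $\psi$ that is
parallel under a metric connection $\nabla$ whose torsion is a $3$-form $T$
(see \cite{Stro, FI1}). A quasi-Sasakian manifold $(M^5,g,\xi,\eta,\varphi)$
has a distinguished connection of this kind, with $T=\eta\wedge d\eta$. Its
fundamental form $F$ acts on spinors with a $2$-dimensional kernel, and one is
led to the equations
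\[
\nabla\psi \ = \ 0, \qquad F\cdot\psi \ = \ 0 \, .
\]
Friedrich and Ivanov constructed a family $M^5(a,b,c,d)$ of solutions,
determined its geometry, and showed that it contains every locally homogeneous
solution (see \cite{FI2}, Theorem 4.2). They use $\psi$ to reduce the frame
bundle to $\U(1)$ and obtain five real structure equations with coefficients
$a,b,c,d$. Homogeneity is invoked to take these coefficients constant. The
integrability condition then comes from a long calculation, which is not
reproduced in their paper. Existence comes from Lie's third theorem, and the
properties of the models from a second calculation with the ten connection
forms of the Levi-Civita connection. Puhle applied the same scheme to a
neighbouring class of structures (see \cite{Puh}). Also close to our subject is
the classification of $5$-dimensional naturally reductive spaces by Kowalski
and Vanhecke, simplified by Agricola, Ferreira and Friedrich (see
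\cite{KV, AFF}). There the torsion is parallel by assumption.

The purpose of this note is to prove the whole theorem of Friedrich and Ivanov
without the two calculations, without Lie's theorem and without homogeneity. We
keep their $\U(1)$-frame, which we derive again in Section 2, but regard
$a,b,c,d$ as one Hermitian matrix $H$. In Section 3 the identity $d^2=0$ shows
that $H$ is always constant. We have not found this fact in the literature. A
constant rotation then makes $H$ diagonal, and the system splits into the
equations of two surfaces of constant curvature. In Section 4 we write down its
solution and read off the geometry. No result of \cite{FI2} is used.

\section{Parallel spinors and the structure equations}\noindent
Let us fix the notation, referring to \cite{Blair} for contact geometry and to
\cite{Fri} for spinors. Manifolds are connected, and vectors are identified
with $1$-forms. On an almost contact metric manifold
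$(M^5,g,\xi,\eta,\varphi)$ we put
\[
F(X,Y) \ := \ g(X,\varphi Y), \qquad
N \ := \ [\varphi,\varphi]+d\eta\otimes\xi \, .
\]
The structure is \emph{quasi-Sasakian} if $N=0$ and $dF=0$. We take two
foundational facts for granted. First, $N=0$ holds if and only if the almost
complex structure
\[
J(X+f\,\partial_s) \ := \ \varphi X-f\,\xi+\eta(X)\,\partial_s
\]
on $M^5\times\R$ is integrable (see \cite{Blair}). Second, a quasi-Sasakian
manifold has exactly one connection $\nabla$ that preserves
$(g,\xi,\eta,\varphi)$ and has totally skew-symmetric torsion, and this torsion
is $T=\eta\wedge d\eta$ (see \cite{Bla67} and \cite{FI1}, Theorem 8.2).

An orthonormal frame is \emph{adapted} if $e_2=-\varphi e_1$,
$e_4=-\varphi e_3$ and $e_5=\xi$. Let $\theta$ be the column with entries
\[
\theta_1 \ := \ e_1+ie_2, \qquad \theta_2 \ := \ e_3+ie_4 \, ,
\]
and let $\theta^*$ be the row $(\bar\theta_1,\bar\theta_2)$. Then
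$\theta\circ\varphi=-i\theta$ and
$F=e_1\wedge e_2+e_3\wedge e_4=\frac1{2i}\,\theta^*\wedge\theta$. Since
$\eta(N(X,Y))=d\eta(X,Y)-d\eta(\varphi X,\varphi Y)$, the form $d\eta$ of a
quasi-Sasakian manifold is $\varphi$-invariant. In other words,
\begin{equation}\label{H}
d\eta \ = \ \frac1{2i}\,\theta^*\wedge H\theta, \qquad
H \ = \ \begin{bmatrix} a & c+ib\\ c-ib & d\end{bmatrix} ,
\end{equation}
with real functions $a,b,c,d$. Note that $\det H=ad-b^2-c^2$. Any other adapted
frame is of the form $U\theta$ with $U$ unitary, and its matrix is $UHU^*$.

We turn to spinors. The stabilizer of $\xi$ in $\Spin(5)$ is
$\SU(2)_+\times\SU(2)_-$, and the Lie algebras of the factors are the spaces
$\Lambda^\pm$ of self-dual and anti-self-dual forms on $\xi^\perp$. We have
$F\in\Lambda^+$ and $\mathfrak{u}(2)=\R F\oplus\Lambda^-$. The spin
representation is the sum $\C^2_+\oplus\C^2_-$ of the standard representations
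of the two factors. Every nonzero element of $\mathfrak{su}(2)$ is an
invertible matrix, so the kernel of $F$ is $\C^2_-$. In an adapted frame the
connection form of $\nabla$ is $A\cdot F+\omega^-$, where $A$ is a real
$1$-form and $\omega^-$ takes values in $\Lambda^-$. For spinor fields with
$F\cdot\psi=0$ this gives
\begin{equation}\label{spin}
\nabla_X\psi \ = \ X(\psi)+\tfrac12\,\omega^-(X)\cdot\psi \, .
\end{equation}
Suppose that such a field is parallel and nontrivial. It has constant length,
and $\SU(2)_-$ acts simply transitively on each sphere in $\C^2_-$. Hence,
locally, there is an adapted frame in which $\psi$ has constant components. In
this frame $\omega^-(X)\cdot\psi=0$, and so $\omega^-=0$. Equivalently,
\begin{equation}\label{conn}
\nabla\theta \ = \ -\,iA\otimes\theta, \qquad \nabla\eta \ = \ 0 \, .
\end{equation}

It remains to express the torsion. A metric connection with
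$\nabla e_j=\sum_k\omega_{jk}\otimes e_k$ has the $3$-form $T$ as its torsion
exactly when $de_j=\sum_k\omega_{jk}\wedge e_k+e_j\haken T$ for all $j$. If
$T=\eta\wedge d\eta$ and \eqref{H} holds, then
\[
\xi\haken T \ = \ d\eta, \qquad
(e_{2j-1}+ie_{2j})\haken T \ = \ i\,\eta\wedge(H\theta)_j \quad (j=1,2).
\]
Thus, identifying scalar forms with multiples of the unit matrix, we arrive at
the system
\begin{equation}\tag{$*$}
d\theta \ = \ i\,(H\eta-A)\wedge\theta, \qquad
d\eta \ = \ \frac1{2i}\,\theta^*\wedge H\theta \, .
\end{equation}
Its real and imaginary parts are the five equations labelled $(*)$ in
\cite{FI2}, with the same $a,b,c,d$ and $A$. By a \emph{solution} of $(*)$ we
mean a coframe $e_1,\ldots,e_5=\eta$ on a $5$-manifold, a real $1$-form $A$ and
a Hermitian matrix function $H$ satisfying it. A solution carries the almost
contact metric structure for which the frame is adapted, and the spin structure
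given by that frame. The preceding discussion proves

\begin{prop}\label{frame}
A $5$-dimensional quasi-Sasakian spin manifold with a nontrivial spinor field
$\psi$ such that $\nabla\psi=0$ and $F\cdot\psi=0$ is given, near each point,
by a solution of $(*)$. For any solution of $(*)$, the formulas \eqref{conn}
define a connection that preserves the structure and has torsion
$\eta\wedge d\eta$.
\end{prop}

\section{The integrability conditions}\noindent
We differentiate $(*)$, allowing $H$ to vary. The matrix
$\Gamma:=i(H\eta-A)$ is skew-Hermitian, commutes with $H$ and satisfies
$\Gamma\wedge\Gamma=0$. Since $d\theta=\Gamma\wedge\theta$ and
$d\theta^*=\theta^*\wedge\Gamma$, the identities $dd\theta=0$ and $dd\eta=0$
become
\begin{align}
(dH\wedge\eta+H\,d\eta-dA)\wedge\theta \ &= \ 0, \label{B1}\\
\theta^*\wedge dH\wedge\theta \ &= \ 0 \, . \label{B2}
\end{align}

\begin{lem}\label{const}
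For every solution of $(*)$ the matrix $H$ is constant.
\end{lem}

\begin{proof}
Inserting $\xi$ into \eqref{B2} gives $\xi(H)=0$. Inserting $\xi$ into
\eqref{B1} then gives
\[
(dH+\alpha)\wedge\theta \ = \ 0, \qquad \alpha \ := \ \xi\haken dA \, .
\]
Multiplying each row by $\theta_1$ and by $\theta_2$, we see that every entry
of $dH+\alpha$ has zero product with $\theta_1\wedge\theta_2$. It is therefore
a linear combination of $\theta_1,\theta_2$. But $dH+\alpha$ is Hermitian, so
every entry is a linear combination of $\bar\theta_1,\bar\theta_2$ as well.
Hence $dH=-\alpha\cdot\Id$. Now \eqref{B2} reads $\alpha\wedge F=0$, and
$\alpha=0$ because $F$ has rank four.
\end{proof}

\begin{NB}
The comparison of types in this proof is the classical argument for the
uniqueness of the connection forms of a Hermitian metric (see \cite{Chern}).
That the first Bianchi identity, here \eqref{B1} and \eqref{B2}, can force the
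torsion to be parallel is familiar from nearly K\"ahler geometry (see
\cite{Alex}).
\end{NB}

\noindent
A constant unitary change of $\theta$ preserves the form of $(*)$ and changes
neither $A$ nor the almost contact metric structure. We may thus assume that
$H=\diag(\lambda_1,\lambda_2)$. This is the normal form used for parallel
torsion in \cite{AFF}, and such a change of frame occurs in \cite{FI2} for the
example $M^5(0,1,0,0)$. With $F_j:=\frac1{2i}\,\bar\theta_j\wedge\theta_j$ we
have $F=F_1+F_2$, and the system becomes
\begin{equation}\tag{$**$}
d\theta_j \ = \ i\,(\lambda_j\eta-A)\wedge\theta_j, \qquad
d\eta \ = \ \lambda_1F_1+\lambda_2F_2 \, .
\end{equation}

\begin{lem}\label{dA}
Every solution of $(*)$ satisfies $dA=\det H\cdot F$.
\end{lem}

\begin{proof}
From $F_j\wedge\theta_j=0$ we get
$\lambda_j\,d\eta\wedge\theta_j=\lambda_1\lambda_2\,F\wedge\theta_j$. By
\eqref{B1}, the real $2$-form $\lambda_1\lambda_2F-dA$ has zero product with
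$\theta_1$ and $\theta_2$, hence with each of $e_1,\ldots,e_4$. Such a $2$-form
vanishes.
\end{proof}

\section{The model spaces and the classification}\noindent
We now solve $(**)$ for arbitrary real numbers $\lambda_1,\lambda_2$. The
formulas are patterned on the Bianchi--Cartan--Vranceanu metrics in dimension
three (see, for instance, \cite{FMV}). Near the origin of $\C^2\times\R$, with
coordinates $z_j=x_j+iy_j$ and $t$, put
\[
K_j \ := \ \lambda_j^2-\lambda_1\lambda_2, \qquad
u_j \ := \ 1+\frac{K_j}{4}\,|z_j|^2, \qquad
\sigma_j \ := \ \frac{x_j\,dy_j-y_j\,dx_j}{2u_j} \, .
\]
Then we have the usual equations of a surface of constant curvature $K_j$,
\[
d\Big(\frac{dz_j}{u_j}\Big) \ = \ iK_j\,\sigma_j\wedge\frac{dz_j}{u_j}, \qquad
d\sigma_j \ = \ \frac{dx_j\wedge dy_j}{u_j^2} \, .
\]
Define
\begin{equation}\label{model}
\theta_j \ := \ e^{i\lambda_jt}\,\frac{dz_j}{u_j}, \qquad
\eta \ := \ dt+\lambda_1\sigma_1+\lambda_2\sigma_2, \qquad
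A \ := \ \lambda_1\lambda_2\,(\sigma_1+\sigma_2) \, .
\end{equation}
Since $\lambda_j\eta-A=\lambda_j\,dt+K_j\sigma_j$ and $d\sigma_j=F_j$, these
forms satisfy $(**)$. Rotating $\theta$ back, we obtain a solution of $(*)$ for
every constant Hermitian matrix $H$, singular or not. As in \cite{FI2}, we
write $M^5(a,b,c,d)$ for the almost contact metric manifold defined by a
solution with these parameters. The next proposition shows that, locally, the
choice of solution does not matter.

\begin{prop}\label{unique}
Let $M$ and $\widetilde M$ carry solutions of $(*)$ with the same constant
matrix $H$. For any $p\in M$ and $\tilde p\in\widetilde M$ there is a local
equivalence of the almost contact metric structures that maps $p$ to
$\tilde p$.
\end{prop}

\begin{proof}
We use Cartan's graph argument. On $M\times\R$ the forms $e^{is}\theta$, $\eta$
and $A-ds$ make up a coframe. They satisfy $(*)$ and the equation of
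Lemma~\ref{dA}, so this coframe has constant structure functions depending only
on $H$. The same is true on $\widetilde M\times\R$. On the product of the two
spaces, the differences of corresponding forms therefore satisfy the Frobenius
condition. The leaf through $((p,0),(\tilde p,0))$ is locally the graph of a
diffeomorphism matching the coframes. This map preserves $\partial_s$, so it
descends to a local diffeomorphism from $M$ to $\widetilde M$. The latter
preserves $\eta$, and it preserves $\theta$ up to a factor of modulus one.
Hence it preserves $g$, $\xi$ and $\varphi$.
\end{proof}

\noindent
We can now prove the theorem of Friedrich and Ivanov, with local homogeneity as
a conclusion instead of a hypothesis.

\begin{thm}\label{main}
For all real numbers $a,b,c,d$ the manifold $M^5(a,b,c,d)$ exists and is
locally homogeneous. Moreover:
\begin{enumerate}
\item the vector field $\xi$ is Killing;
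\item $N=0$;
\item $dF=0$;
\item $d\eta\wedge d\eta=(ad-b^2-c^2)\cdot F\wedge F$;
\item $\delta T=0$, where $T=\eta\wedge d\eta$ is the torsion of $\nabla$;
\item the kernel of $F$ in the spinor bundle is spanned by two
$\nabla$-parallel spinor fields;
\item $\Ric^\nabla=(b^2+c^2-ad)\cdot\diag(1,1,1,1,0)$.
\end{enumerate}
Conversely, every $5$-dimensional quasi-Sasakian spin manifold with a
nontrivial spinor field satisfying $\nabla\psi=0$ and $F\cdot\psi=0$ is locally
equivalent to some $M^5(a,b,c,d)$. Two members of the family are locally
equivalent if and only if they have the same values of $a+d$ and $ad-b^2-c^2$.
\end{thm}

\begin{proof}
Existence is given by \eqref{model}, and local homogeneity by
Proposition~\ref{unique} with $\widetilde M=M$. We check the seven properties
on the diagonal system $(**)$.

The forms $\theta_1,\theta_2,\eta-i\,ds$ span the $(-i)$-eigenspace of $J$ on
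complex $1$-forms, and their differentials lie in the ideal generated by
$\theta_1,\theta_2$. So $J$ is integrable, which is (2). Since
$\lambda_j\eta-A$ is real, $(**)$ gives $dF_1=dF_2=0$. Hence $F=F_1+F_2$ and
$*T=\lambda_2F_1+\lambda_1F_2$ are closed, which proves (3) and (5). Both sides
of (4) equal $2\lambda_1\lambda_2\,F_1\wedge F_2$.

The structure is thus quasi-Sasakian, and by Proposition~\ref{frame} its
connection $\nabla$ is \eqref{conn}. As $\nabla\xi=0$, the Levi-Civita
derivative $g(\nabla^g_X\xi,Y)=-\frac12\,T(X,\xi,Y)$ is skew-symmetric, and (1)
follows. As $\omega^-=0$, formula \eqref{spin} shows that all constant spinors
in $\C^2_-$ are parallel, and (6) follows. By \eqref{conn} and Lemma~\ref{dA}
the curvature is
\[
R^\nabla(X,Y) \ = \ -\,dA(X,Y)\,\varphi \ = \ -\det H\cdot F(X,Y)\,\varphi \, .
\]
Its trace gives (7):
\[
\Ric^\nabla(Y,Z) \ = \ \sum_{k=1}^5 g\big(R^\nabla(e_k,Y)Z,e_k\big)
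\ = \ -\det H\cdot g(\varphi Y,\varphi Z) \, .
\]

For the converse, Proposition~\ref{frame} provides a solution of $(*)$ near
each point, and its coefficients $a,b,c,d$ are constant by Lemma~\ref{const}.
The trace and the determinant of $H$ do not depend on the adapted frame. They
are therefore invariants of the structure, and they are constant on the whole
manifold. They determine $H$ up to unitary conjugation, so by
Proposition~\ref{unique} they determine the structure up to local equivalence.
\end{proof}

\begin{exa}
A Sasakian structure has $d\eta=2F$, that is, $\lambda_1=\lambda_2=2$. Then
$K_1=K_2=0$, and \eqref{model} yields
\[
\eta \ = \ dt+\sum_{j=1}^2(x_j\,dy_j-y_j\,dx_j), \qquad
g \ = \ |dz_1|^2+|dz_2|^2+\eta\otimes\eta \, .
\]
This is the Heisenberg group. We recover its local uniqueness among Sasakian
solutions (see \cite{FI2}, Theorem 4.1).
\end{exa}

\begin{NB}
By \eqref{model}, the local orbit space of $\xi$ is always a product of two
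surfaces with curvatures $\lambda_1(\lambda_1-\lambda_2)$ and
$\lambda_2(\lambda_2-\lambda_1)$. By \eqref{conn}, the forms $F_1$ and $F_2$
are parallel, so $\nabla T=0$ and $\nabla R^\nabla=0$. The conditions from
which \cite{KV, AFF} start are thus consequences of the spinor equations in the
present situation.
\end{NB}

\end{document}
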